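\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Proof}{\noindent{\it Proof: }}
\def\QED{\hfill\vrule height 1.5ex width 1.4ex depth -.1ex \vskip20pt}

\begin{document}

\title{On self-similar branching processes: extinction and time reversal.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe how a self-similar branching Markov process dies out. Particles may grow, shrink and reproduce at infinite rate, so that the class contains the self-similar fragmentations of negative index and the subcritical growth-fragmentations. If the process is non-lattice and its extinction time $\zeta$ satisfies $\e(1/\zeta)<\infty$, then the whole population, reversed from $\zeta$ and rescaled, converges to a self-similar Markov process issued from the empty configuration. The limit is the dual of the original process with respect to its unique homogeneous invariant measure of finite flux. For fragmentations, such a limit was obtained by Goldschmidt and Haas in the stable case, and for finite dislocation measures with a polynomial moment. We obtain it for finite and infinite dislocation measures alike, under a logarithmic moment condition. In the absence of erosion, this condition is also necessary when the dislocation measure is finite or the index is at most $-1$.
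\end{abstract}

\section{Introduction.}

This paper is about the last moments of a self-similar branching population. Kyprianou and Pardo \cite{KP} described them for the $\alpha$-stable continuous-state branching process: read backwards from its extinction time, it is a self-similar Markov process issued from zero. There, the state of the population is a single number. We prove the corresponding statement when the state is the list of the sizes of all living particles (Theorems \ref{main} and \ref{dual}). As a consequence we treat fragmentations with a general dislocation measure, the case left open by Goldschmidt and Haas \cite{GH1,GH2} (Theorem \ref{frag}). We first recall the processes involved and what is known about them.

\subsection{Positive self-similar Markov processes and time reversal.}

Let $\xi$ be a L\'evy process started from $0$ which drifts to $-\infty$ or is sent to $-\infty$ at an exponential time. Following Lamperti \cite{La}, consider a particle which has
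\begin{equation}\label{lamperti}
\text{size }\ xe^{\xi_r}\qquad\text{at age}\qquad x\int_0^re^{\xi_v}\,\ud v .
\end{equation}
We call $r$ its {\it intrinsic age}. The size is a positive self-similar Markov process of index one, absorbed at $0$ at time $xI$, where $I=\int_0^\infty e^{\xi_v}\ud v$. Any other positive index is reduced to this one by taking a power of the size.

When $\xi$ is non-lattice with finite mean, time reversal from absorption leads to the process driven by $-\xi$ and issued from $0$; see Bertoin and Yor \cite{BY} and Chaumont and Pardo \cite{CP}. It is shown in \cite{KP} that the $(\alpha-1)$-th power of the $\alpha$-stable continuous-state branching process has the form (\ref{lamperti}), and time reversal is used there to study its extinction. Berzunza and Pardo \cite{BP} extended this study to other branching mechanisms. One motivation of \cite{KP} was Krikun's discovery \cite{Kr} that the reversed process with $\alpha=3/2$ governs the growth of random quadrangulations. All of these arguments rest on duality for a single L\'evy process.

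\subsection{Self-similar branching Markov processes.}

We work in the framework of Bertoin, Curien and Riera \cite{BCR}. Let $\Lambda$ be a $\sigma$-finite measure on the sequences $\mathbf{s}=(s_0\geq s_1\geq\dots\geq0)$ such that $\int(1\wedge(\log s_0)^2)\Lambda(\ud\mathbf{s})<\infty$. Take a Poisson measure with intensity $\ud r\,\Lambda(\ud\mathbf{s})$. Let $\xi$ be a L\'evy process, with arbitrary drift and Gaussian part, whose jumps are given by $\log s_0$ at the atoms $(r,\mathbf{s})$. An atom with $s_0=0$ kills $\xi$.

A particle of initial size $x$ evolves according to (\ref{lamperti}). At each atom $(r,\mathbf{s})$ it gives birth to particles of sizes $xe^{\xi_{r-}}s_i$, $i\geq1$, those of size zero being ignored. The new particles evolve independently by the same rules. The convention that the parent is the largest particle after each event is not a restriction (see \cite{BCR}). Put
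\[
\psi(\gamma)=\log\e(e^{\gamma\xi_1}),\qquad \kappa(\gamma)=\psi(\gamma)+\int\sum_{i\geq1}s_i^\gamma\,\Lambda(\ud\mathbf{s}).
\]
If $-\xi$ is a (possibly killed) subordinator, let $c\geq0$ be its drift coefficient. In all other cases let $c=0$. Throughout the paper we fix $\gamma>0$ and assume that
\begin{equation}\tag{H}
\kappa(\gamma)<-c\gamma .
\end{equation}
When $c=0$, this is the subcriticality assumption of \cite{BCR}. We say that the system is {\it lattice} if $\xi$ is a (possibly killed) compound Poisson process and there is $h>0$ such that, $\Lambda$-almost everywhere, all non-zero $s_i$ belong to $e^{h\mathbb{Z}}$.

Let $E$ be the set of non-increasing sequences $x=(x_1,x_2,\dots)$ of non-negative numbers with $\sum x_i^\gamma<\infty$. Write $|x|=x_1$ and $E^*=E\setminus\{0\}$. We denote by $\p_x$ the law of the system started from particles of sizes $x_1,x_2,\dots$, and by $\p$ its law when started from one particle of size $1$. Let $X_t$ be the ranked sequence of the sizes at time $t$, and $\zeta=\inf\{t:X_t=0\}$. For a path $\omega$ and $\lambda>0$, put $(D_\lambda\omega)_t=\lambda\omega_{t/\lambda}$.

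We use two standard facts (see \cite{BCR,BM}). First, $X$ is a Markov process, and $D_\lambda X$ under $\p_x$ has law $\p_{\lambda x}$. Second, if time along each line of descent is measured by the sum of the intrinsic ages, then the logarithms of the sizes form a branching L\'evy process. In particular, the progenies of the particles present at intrinsic time $n$ are conditionally independent dilated copies of the system, and the sum of the $\gamma$-th powers of the sizes of these particles has mean $e^{n\kappa(\gamma)}\sum x_i^\gamma$.

\subsection{Fragmentations and growth-fragmentations.}\label{examples}

A self-similar fragmentation $F$ in the sense of Bertoin \cite{Be2} has an index $-a$, an erosion coefficient $c_0\geq0$ and a dislocation measure $\nu$. We take $a>0$ and $\nu\neq0$. The measure $\nu$ is carried by the sequences $s_0\geq s_1\geq\dots\geq0$ with $s_0<1$ and $\sum s_i\leq1$, and satisfies $\int(1-s_0)\nu(\ud\mathbf{s})<\infty$. The $a$-th powers of the masses form a system of the above type. Here $\Lambda$ is the image of $\nu$ under $\mathbf{s}\mapsto(s_i^a)_{i\geq0}$, $c=ac_0$ and
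\[
\kappa(\gamma)=-c\gamma+\int\Big(\sum_{i\geq0}s_i^{a\gamma}-1\Big)\nu(\ud\mathbf{s}).
\]
Thus (H) holds for every $\gamma>1/a$.

Goldschmidt and Haas proved that $\varepsilon^{-1/a}F_{(\zeta-\varepsilon t)-}$ converges as $\varepsilon\to0$ in two situations. In \cite{GH1} they treat the stable fragmentations, using excursion theory for the stable height process. In \cite{GH2} they treat finite, conservative, non-lattice dislocation measures, without erosion, such that $\int s_0^{-1-\delta}\nu(\ud\mathbf{s})<\infty$ for some $\delta>0$. There they apply Markov renewal theory to the last fragment to disappear, and they deduce an invariant measure from the limit. To our knowledge, the case of a general infinite $\nu$ has remained open. So has that of the growth-fragmentations of Bertoin \cite{Be3}, which describe random planar maps sliced at given heights \cite{BCK,LR}.

The difficulty is that the last particle is selected by a competition with infinitely many others, so that its size does not follow the dynamics (\ref{lamperti}). We also use renewal theory, as in \cite{GH2}, but we never need the law of that particle. Instead we find times at which the whole population regenerates, in the spirit of the splitting technique of Athreya and Ney \cite{AN} and Nummelin \cite{Nu}. A first moment computation then shows that they occur with positive frequency among the scales.

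\section{Regeneration of the population.}

In this section we construct the regeneration times and show that they give rise to a random walk with finite mean.

\subsection{Individuals.}

Independently of everything else, mark the life of each particle at the points of a Poisson process of rate one in intrinsic time. The marks cut the lives into pieces, which we call {\it individuals}. The children of an individual are the individuals which begin with a birth during its life, together with the next piece of the same particle if there is one. By the lack of memory of $\xi$, the lives of the individuals, each rescaled by its initial size, are independent and identically distributed. We label the individuals in the Ulam--Harris manner, and sums over $u$ run over those which exist.

Let $\T_u$ be the system formed by $u$ and its descendants. Write $b_u$ for the birth time of $u$ and $x_u$ for its initial size. Define $L_u$ and $\zeta_u$ by requiring that $u$ dies at time $b_u+x_uL_u$ and that $\T_u$ becomes extinct at time $b_u+x_u\zeta_u$. Let $e_u$ be the supremum of the death times of the individuals outside $\T_u$, with $\sup\emptyset=0$. Let $\Out_u$ be the $\sigma$-field generated by these individuals. The existence of $u$ and the values of $b_u$, $x_u$, $e_u$ are $\Out_u$-measurable, and
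\begin{equation}\label{branch}
\text{given }\Out_u,\text{ the system }\T_u\text{ rescaled by }x_u\text{ has law }\p .
\end{equation}
Under $\p$, we write $L$ for the lifetime of the first individual, which we call the root.

\begin{lemma}\label{basic} Let $x\in E^*$.
\begin{itemize}
\item[i)] We have $\e(\zeta^\gamma)<\infty$ and $\e_x(\sum_u\bar x_u^\gamma)<\infty$, where $\bar x_u$ is the supremum of the size of $u$. Moreover $\zeta<\infty$, $\p_x$-a.s.
\item[ii)] We have $\p(L>y)>0$ for every $y<1/c$, with $1/0=\infty$.
\item[iii)] Let $y>\gamma/|\kappa(\gamma)|$ and
\[
G=\big\{\rho\geq0:\ e^{-\rho}<\zeta,\ |X_{\zeta-e^{-\rho}}|\geq e^{-\rho}/y\big\}.
\]
Then, $\p_x$-a.s.,
\[
\liminf_{N\to\infty}\frac{\Leb(G\cap[0,N])}{N}\geq1-\frac{\gamma}{y|\kappa(\gamma)|}>0 .
\]
\end{itemize}
\end{lemma}

\Proof i) The variables $W_n=\sup_{n\leq r\leq n+1}e^{\xi_r}$ satisfy $\e(W_n^\gamma)=e^{n\psi(\gamma)}\e(W_0^\gamma)<\infty$, and $\psi(\gamma)<0$. Hence $\sum_nW_n$ has a finite moment of order $\gamma$. This sum bounds both $L$ and the size of the root. By the compensation formula, the sum of $x_u^\gamma$ over the children of the root has mean
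\[
\int_0^\infty e^{-r}e^{r\psi(\gamma)}\big(1+\kappa(\gamma)-\psi(\gamma)\big)\ud r=\frac{1+\kappa(\gamma)-\psi(\gamma)}{1-\psi(\gamma)}<1 .
\]
So the means of $\sum\bar x_u^\gamma$ and $\sum(x_uL_u)^\gamma$, summed over generation $n$, decay geometrically in $n$. It remains to note that $\zeta$ is at most the sum over $n$ of the largest value of $x_uL_u$ in generation $n$.

ii) Suppose that $-\xi$ is a subordinator. For any $R,\eta>0$, with positive probability there is no mark in $[0,R]$ and $\xi_r\geq-cr-\eta$ on this interval. In that case $L\geq e^{-\eta}\int_0^Re^{-cr}\ud r$. If $-\xi$ is not a subordinator, then $\xi$ exceeds any given level before the first mark with positive probability. The Markov property then shows that $L$ is unbounded.

iii) Fix $0<v<|\kappa(\gamma)|/\gamma$. Consider the particles present at intrinsic time $n$. The probability that the progeny of one of them lasts longer than $e^{-vn}$ is at most $e^{\gamma vn+n\kappa(\gamma)}\e(\zeta^\gamma)\sum x_i^\gamma$. Almost surely, this happens for only finitely many integers $n$.

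Let $N$ be large and $n=\lceil(N+\log3)/v\rceil$. Choose an individual which dies after time $\zeta-e^{-N}/2$. Since $e^{-vn}\leq e^{-N}/3$, its ancestral line has not reached intrinsic time $n$ by time $\zeta-e^{-N}$. Along this line, intrinsic time increases at rate $1/\text{size}\geq1/|X_t|$. Therefore
\[
\int_0^{\zeta-e^{-N}}\frac{\ud t}{|X_t|}\leq n .
\]
Under the change of variable $t=\zeta-e^{-\rho}$, we have $\ud t/|X_t|\geq y\,\ud\rho$ outside $G$. Thus $\Leb([0,N]\setminus G)\leq N/(vy)+O(1)$, and we let $v\uparrow|\kappa(\gamma)|/\gamma$.\QED

By i), $X$ takes its values in $E$. Fix $q\geq\gamma\vee1$. The sizes of the individuals are c\`adl\`ag functions dominated by the summable family $(\bar x_u)$, and ranking is a contraction of $\ell^q$. So $X$ is c\`adl\`ag in $\ell^q$. Note also that $X_t\neq0$ and $X_{t-}\neq0$ for $0<t<\zeta$.

\subsection{Founders.}

Fix $y>0$ such that $p:=\p(L>y)>0$, and put $\q=\p(\,\cdot\,|L>y)$. We say that an individual $u$ is {\it late} if
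\[
e_u\leq d_u:=b_u+yx_u ,
\]
and that it is a {\it founder} if, in addition, $L_u>y$. Thus a founder is still alive at time $d_u$, and after that time every living individual belongs to $\T_u$. Being late is an $\Out_u$-measurable property. By (\ref{branch}), for every measurable $f\geq0$,
\begin{equation}\label{latefounder}
\e_x\Big(\sum_{u\ \rm founder}f(x_u)\Big)=p\,\e_x\Big(\sum_{u\ \rm late}f(x_u)\Big).
\end{equation}

\begin{proposition}\label{regen}
The founders lie on a single line of descent. Denote them by $u_0,u_1,\dots$ in genealogical order. On the event that $u_k$ exists, the system $\T_{u_k}$ rescaled by $x_{u_k}$ has law $\q$ and is independent of the individuals outside it. Its founders are $u_k,u_{k+1},\dots$. In particular, $S_k=-\log x_{u_k}$ is a random walk, possibly killed, whose step law does not depend on the initial configuration.
\end{proposition}

\Proof If $u$ and $w$ are founders and $w\notin\T_u$, then $w$ dies after $d_w$ and no later than $e_u\leq d_u$. Hence $d_w<d_u$. If also $u\notin\T_w$, we get the opposite inequality, which is absurd. This proves the first claim.

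Whether a strict ancestor $w$ of $u$ is a founder depends only on $\Out_w$ and $L_w$, and so it is $\Out_u$-measurable. Hence $\{u_k=u\}$ is the intersection of an event of $\Out_u$ with $\{L_u>y\}$. The second claim now follows from (\ref{branch}).

Finally, a founder $u$ dies after $e_u$. For a strict descendant $w$ of $u$, the time $e_w$ is therefore the same whether it is computed in $\T_u$ or in the whole system. This gives the third claim.\QED

Let $\Delta$ be a step of this walk, with $\Delta=\infty$ if the walk is killed. For the rest of this section and in the next one, we choose $y$ so that
\[
\gamma/|\kappa(\gamma)|<y<1/c .
\]
This is possible by (H), and then $p>0$ by Lemma \ref{basic}. The next proposition is the heart of the paper.

\begin{proposition}\label{mean}
Suppose that $\e(1/\zeta)<\infty$. Then for every $x\in E^*$ there are $\p_x$-a.s.\ infinitely many founders, and $\Delta$ has a finite and positive mean.
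\end{proposition}

\Proof Given the unmarked system, the marks form a Poisson process on the set of pairs made of a particle and a time $t$ at which it is alive. Its intensity is $\ud t$ divided by the size of the particle.

Let $\rho\in G$ and $t=\zeta-e^{-\rho}$, and add a mark at time $t$ on a largest particle. This creates an individual $u$ with $b_u=t$ and $x_u=|X_t|$. It is late, because $e_u\leq\zeta\leq t+yx_u$. Moreover $x_u\zeta_u\leq\zeta-t$, so that
\begin{equation}\label{key}
|\ud\rho|=\frac{\ud t}{\zeta-t}\leq\frac1{\zeta_u}\,\frac{\ud t}{x_u}.
\end{equation}
We use this observation twice, together with the Mecke formula for the marks.

First, let $B$ be the event that there is no founder. The added mark shortens the life of the individual on which it falls. It does not change the lives of the earlier ancestors, nor whether any of these individuals is late. Hence, on $B$, no strict ancestor of the new individual is a founder. Let $\mathcal{U}$ be the set of late individuals which have no founder among their strict ancestors. Then $\{u\in\mathcal{U}\}\in\Out_u$, and $u_0=u$ if and only if $u\in\mathcal{U}$ and $L_u>y$. By (\ref{key}) and (\ref{branch}),
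\[
\e_x\big(\ind_B\Leb(G)\big)\leq\e_x\Big(\sum_{u\in\mathcal{U}}\frac1{\zeta_u}\Big)=\e(1/\zeta)\,\e_x(\#\mathcal{U})=\e(1/\zeta)\,\frac{\p_x(u_0\text{ exists})}{p}<\infty .
\]
Since $\Leb(G)=\infty$ by Lemma \ref{basic}, we conclude that $\p_x(B)=0$.

Next, put $N'=N+|\log y|$. If $\rho\in G\cap[0,N]$ and $\sup_t|X_t|\leq e^N$, the new individual satisfies $|\log x_u|\leq N'$. So (\ref{key}), (\ref{branch}) and (\ref{latefounder}) give
\[
\e_x\Big(\Leb(G\cap[0,N]);\ \sup_t|X_t|\leq e^N\Big)\leq\frac{\e(1/\zeta)}{p}\,\e_x\big(\#\{k:|S_k|\leq N'\}\big).
\]
By Lemma \ref{basic} and Fatou's lemma,
\begin{equation}\label{linear}
\liminf_{N\to\infty}\frac1N\,\e_x\big(\#\{k:|S_k|\leq N\}\big)>0 .
\end{equation}
A killed walk makes a geometric number of steps, so (\ref{linear}) shows that our walk is not killed. Since $\sum_ux_u^\gamma<\infty$, we have $S_k\to\infty$, and the walk is transient.

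We now use the general renewal theorem (\cite[XI.9]{Fe}). For a transient walk started from $0$ whose step is not integrable, the expected number of visits to $[z,z+1]$ is bounded in $z$ and tends to $0$ as $|z|\to\infty$. The expected number of visits to an interval of length $2N$ is then $o(N)$, uniformly in the position of the interval. This contradicts (\ref{linear}). Hence $\Delta$ is integrable, and its mean is positive because $S_k\to\infty$.\QED

\begin{lemma}\label{arith}
If $\e(1/\zeta)<\infty$ and the system is not lattice, then $\Delta$ is non-arithmetic.
\end{lemma}

\Proof Suppose that $\Delta\in h\mathbb{Z}$ almost surely. Under $\q$, the sizes of all the founders then lie in $e^{h\mathbb{Z}}$.

If $\xi$ is not compound Poisson, its potential measure has no atoms (\cite[Proposition I.15]{Be1}). By the compensation formula, almost surely no child of a given individual has its initial size in a given countable set. This is a contradiction. Hence $\xi$ is compound Poisson, $c=0$, and $L$ is unbounded by Lemma \ref{basic}.

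Work under $\q$ and let $u$ be an individual other than the root. Given $\Out_u$, with positive probability $L_u>y$ and $u$ dies after $e_u$. On this event, $\T_u$ has a founder $w\neq u$, and $x_w/x_u\in e^{h\mathbb{Z}}$. Since $u$ dies after $e_u$, the individual $w$ is also a founder of the whole system. Thus $x_w\in e^{h\mathbb{Z}}$, and so $x_u\in e^{h\mathbb{Z}}$. As $x_u$ is $\Out_u$-measurable, this holds almost surely.

Apply this to a child of the root and to its own children, whose relative sizes are not affected by the conditioning. We find that, under $\p$, all the children of the root have their initial sizes in $e^{h\mathbb{Z}}$. This means that the system is lattice.\QED

\section{Time reversal at extinction.}

Throughout this section, we assume (H), that the system is not lattice, and that
\begin{equation}\label{cond}
\e(1/\zeta)<\infty .
\end{equation}
A simple sufficient condition for (\ref{cond}) is given in Lemma \ref{logmoment}. Define the reversed process by $\widehat X_t=X_{(\zeta-t)-}$ for $0\leq t<\zeta$ and $\widehat X_t=0$ for $t\geq\zeta$. Its rescaled version is
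\[
Y^\varepsilon=D_{1/\varepsilon}\widehat X,\qquad\text{that is,}\qquad Y^\varepsilon_t=\varepsilon^{-1}X_{(\zeta-\varepsilon t)-}\quad(0\leq t<\zeta/\varepsilon).
\]

\subsection{The scaling limit.}

\begin{theorem}\label{main}
There is an $E$-valued process $Y=(Y_t,t\geq0)$, c\`adl\`ag in $\ell^q$, such that $Y_0=0$, $Y_t\neq0$ for all $t>0$, and $D_\lambda Y$ has the law of $Y$ for every $\lambda>0$. For every $x\in E^*$, the following hold under $\p_x$.
\begin{itemize}
\item[i)] Let $T,\eta>0$. For all sufficiently small $\varepsilon$, one can couple $Y^\varepsilon$, $Y$ and a random variable $\lambda$ in such a way that, with probability at least $1-\eta$,
\[
|\lambda-1|\leq\eta\qquad\text{and}\qquad Y^\varepsilon=D_\lambda Y\ \text{ on }[0,T].
\]
\item[ii)] As $\varepsilon\to0$, $Y^\varepsilon$ converges in law to $Y$ for the Skorokhod topology on $\ell^q$-valued paths. The same is true under $\p_x(\,\cdot\,|A)$ for every event $A$ of positive probability. In particular, $Y^\varepsilon$ is asymptotically independent of $\zeta$.
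\item[iii)] If $\varepsilon=e^{-\rho}$, where $\rho$ is independent and uniform on $[0,N]$, then the law of $Y^\varepsilon$ on $[0,T]$ converges in total variation to that of $Y$ on $[0,T]$ as $N\to\infty$.
\end{itemize}
\end{theorem}

\Proof Put $w_0=u_0$, and let $w_{j+1}$ be the first founder after $w_j$ whose initial size is smaller than $x_{w_j}$. The variables $H_j=\log(x_{w_j}/x_{w_{j+1}})$ are the ladder heights of the walk $S$. By Proposition \ref{mean} and Lemma \ref{arith}, they have finite mean and are non-arithmetic (see \cite[Chapter VIII]{As}).

Let the {\it block} $B_j$ be the system $\T_{w_j}\setminus\T_{w_{j+1}}$, rescaled by $x_{w_j}$, together with the label of $w_{j+1}$ in it. The block determines $H_j$. By Proposition \ref{regen}, the blocks are independent, identically distributed and independent of the outside of $\T_{w_0}$. By grafting $B_j,B_{j+1},\dots$ onto one another we recover the rescaled system $\T_{w_j}$, which has law $\q$.

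We first construct $Y$. Let $(\sigma_j,B_j)_{j\in\mathbb{Z}}$ be the stationary version on $\mathbb{R}$ of the marked renewal process with $\sigma_{j+1}-\sigma_j=H_j$. Thus the block which straddles the origin is biased by its length, the origin is uniformly placed in it, and the other blocks are independent with the original law. Let $\T^j$ be the system assembled from $B_j,B_{j+1},\dots$ and dilated by $e^{-\sigma_j}$. Denote its extinction time by $\zeta^j$ and its reversed process by $\widehat X^j$, and put $R_j=\zeta^j-ye^{-\sigma_j}$.

Since $\T^j$ is the progeny of a founder of $\T^{j-1}$, we have $R_{j-1}\geq R_j$, and $\widehat X^{j-1}=\widehat X^j$ on $[0,R_j)$. Moreover $R_j\geq e^{-\sigma_j}(L^j-y)$, where $L^j>y$ is the lifetime of the root of $B_j$. The variables $L^j$ to the left of the origin are independent and identically distributed, so $R_j\to\infty$ as $j\to-\infty$. We may therefore define
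\[
Y=\widehat X^j\quad\text{on }[0,R_j),\qquad j\in\mathbb{Z}.
\]
This process is c\`adl\`ag and does not vanish at positive times. We have $Y_0=0$ because the sum of $\bar x_u^\gamma$ over $\T^j$ tends to $0$ as $j\to\infty$. Translating all the $\sigma_j$ by $-\log\lambda$ replaces $Y$ by $D_\lambda Y$. Hence self-similarity follows from stationarity.

Now fix $K>0$. Let $\widehat X^*$ and $\zeta^*>y$ be the reversed process and the extinction time of a system with law $\q$. Let $J$ be the first index such that $\sigma_J>-K$. The overshoot $O=\sigma_J+K$ has density $\p(H_0>z)/\e(H_0)$, where $H_0$ has the unbiased law, and it is independent of $B_J,B_{J+1},\dots$. Consequently, with $O$ independent of $(\widehat X^*,\zeta^*)$, we have the representation
\begin{equation}\label{repY}
Y=D_{e^{K-O}}\widehat X^*\qquad\text{on }\big[0,e^{K-O}(\zeta^*-y)\big).
\end{equation}
Under $\p_x$, consider the first $w_j$ such that $-\log x_{w_j}$ exceeds $\log(1/\varepsilon)-K$, and let $O_\varepsilon$ be the overshoot. In the same way, with $O_\varepsilon$ independent of $(\widehat X^*,\zeta^*)$,
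\begin{equation}\label{repYe}
Y^\varepsilon=D_{e^{K-O_\varepsilon}}\widehat X^*\qquad\text{on }\big[0,e^{K-O_\varepsilon}(\zeta^*-y)\big).
\end{equation}
Choose $K$ so that $e^{K-O}(\zeta^*-y)>2T$ with probability at least $1-\eta/2$. By the renewal theorem, $O_\varepsilon$ converges in law to $O$. We may thus couple these variables so that $O_\varepsilon-O\to0$ in probability, and use the same $\widehat X^*$ in (\ref{repY}) and (\ref{repYe}). This proves i), with $\lambda=e^{O-O_\varepsilon}$.

Since $D_\lambda Y\to Y$ in the Skorokhod topology as $\lambda\to1$, the first claim of ii) follows. If $A$ is determined by the outside of $\T_{w_j}$, conditioning on $A$ only changes the delay of the renewal process $(-\log x_{w_i})_{i\geq j}$, and the same proof applies. The $\sigma$-fields of such events increase with $j$ and generate the whole system. A general $A$ is therefore handled by approximation.

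In the setting of iii), $O_\varepsilon$ has a density. By the elementary renewal theorem, this density converges pointwise to $\p(H_0>z)/\e(H_0)$. Hence $O_\varepsilon$ converges to $O$ in total variation, and we conclude again from (\ref{repY}) and (\ref{repYe}).\QED

Note that (\ref{repY}) and (\ref{repYe}) identify whole subtrees. The coupling in i) therefore matches the genealogies as well as the sizes. The proof also shows that exactly one line of descent survives up to time $\zeta$, namely that of the founders.

\subsection{Duality and the invariant measure.}

We now identify the limit. Define a measure on $E^*$ by
\[
m(A)=\int_0^\infty\p(Y_t\in A)\,\ud t .
\]
We say that a measure $m'$ on $E^*$ is {\it invariant} if $\int m'(\ud x)\p_x(X_r\in A)=m'(A)$ for all $r\geq0$ and all Borel sets $A\subset E^*$. It is {\it homogeneous of degree $d$} if $m'(\lambda A)=\lambda^dm'(A)$ for all $\lambda>0$. Its {\it flux} is $\int m'(\ud x)\p_x(\zeta\leq1)$.

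\begin{theorem}\label{dual}
\begin{itemize}
\item[i)] The measure $m$ is $\sigma$-finite, invariant and homogeneous of degree one, and its flux is one. The entrance law of $Y$ satisfies
\begin{equation}\label{entrance}
\p(Y_t\in\ud x)\,\ud t=m(\ud x)\,\p_x(\zeta\in\ud t).
\end{equation}
\item[ii)] The process $(Y_t,t>0)$ is a time-homogeneous Markov process with self-similar transition kernels $\widehat P_r$, and on $E^*\times E^*$,
\[
m(\ud x)\,\p_x(X_r\in\ud x')=m(\ud x')\,\widehat P_r(x',\ud x).
\]
\item[iii)] Every homogeneous invariant measure with finite flux is a multiple of $m$.
\end{itemize}
\end{theorem}

\Proof We follow the principle behind Nagasawa's time reversal \cite{Na}. For $t>0$, put $U^t_r=Y_{t+r}$ for $r\geq0$. Put $V^t_r=Y_{(t-r)-}$ for $0\leq r<t$ and $V^t_r=0$ for $r\geq t$. These are the past and the future of the population, seen $t$ units of time before extinction. Let
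\[
M=\int_0^\infty\p\big((U^t,V^t)\in\cdot\,,\ Y_t\neq0\big)\,\ud t .
\]
Under $M$, the variable $t$ is the absorption time $\zeta(V)$, we have $U_0=V_0$ almost everywhere, and $U_0$ has distribution $m$. We claim that
\begin{equation}\label{markov}
M(\ud U,\ud V)=M(\ud U)\,\p_{U_0}(X\in\ud V).
\end{equation}

Define $M^\varepsilon$ from $Y^\varepsilon$ in the same way. The process $Y^\varepsilon$ is the reversal of a copy of $X$ started from $x/\varepsilon$. Changing the variable of integration from $t$ to the forward time, and applying the Markov property of $X$ at fixed times, we see that $M^\varepsilon$ satisfies (\ref{markov}). Hence, under the finite measure $M^\varepsilon(\,\cdot\,;\zeta(V)\leq T)$, the conditional law of $V$ given $U$ is $\p_{U_0}(\,\cdot\,|\zeta\leq T)$. This property is preserved by mixtures and by limits in total variation. By Theorem \ref{main} iii), it holds for $M$, first with $U$ restricted to a bounded interval and then in general.

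Let $\Psi(U)$ and $\Phi(V)$ be bounded and non-negative. Assume that $\Psi$ vanishes unless $\p_{U_0}(\zeta\leq T_0)\geq1/2$, and that $\Phi$ vanishes unless $\zeta(V)\leq T_0$. For $T\geq T_0$ we obtain
\[
M(\Psi\Phi)=M\left(\Psi\,\e_{U_0}(\Phi)\,\frac{\ind_{\{\zeta(V)\leq T\}}}{\p_{U_0}(\zeta\leq T)}\right).
\]
The left-hand side is finite. The fraction is at most $2$ on the support of $\Psi$, and it tends to $1$ as $T\to\infty$. Fatou's lemma shows that $\Psi\,\e_{U_0}(\Phi)$ is integrable, and dominated convergence then gives $M(\Psi\Phi)=M(\Psi\,\e_{U_0}(\Phi))$. Since $T_0$ is arbitrary, (\ref{markov}) follows.

i) Identity (\ref{entrance}) is (\ref{markov}) for the pair $(U_0,\zeta(V))$. It gives $\int m(\ud x)\p_x(\zeta\leq T)=T$, so $m$ is $\sigma$-finite with flux one. For $A\subset E^*$, we have $M(V_r\in A)=\int_r^\infty\p(Y_{t-r}\in A)\ud t=m(A)$, which is invariance. Homogeneity follows from the self-similarity of $Y$.

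ii) The distribution of $U$ under $M$ is homogeneous of degree one under dilations. It is therefore the image of $\ud\lambda\,M'(\ud U')$ under $(\lambda,U')\mapsto D_\lambda U'$, where $M'$ is carried by the paths with $|U'_0|=1$. The distribution of $U_0'$ under $M'$ is $\sigma$-finite by i). Disintegrate $M'$ given $U'_0$ and extend the resulting kernel by dilation. We obtain a kernel $\Pi$, compatible with dilations, such that
\[
M(\ud U,\ud V)=\int m(\ud x)\,\Pi(x,\ud U)\,\p_x(X\in\ud V).
\]
As $t$ is a function of $V$, this says that for almost every $t$, the conditional law of $U^t$ given $(Y_r,r\leq t)$ is $\Pi(Y_t,\cdot)$. By self-similarity, the same holds for every $t>0$. So $Y$ is Markov, with $\widehat P_r(x,\cdot)=\Pi(x,U_r\in\cdot)$. Both sides of the duality relation are equal to $\int_0^\infty\p(Y_{t+r}\in\ud x,\,Y_t\in\ud x')\ud t$.

iii) Let $m'\neq0$ be invariant and homogeneous of degree $d$, with finite flux $k$. By homogeneity, $k>0$ and $\int m'(\ud x)\p_x(\zeta\leq2)<\infty$. Let $f$ be bounded and continuous, and let $\varphi$ be continuous with compact support in $(0,\infty)$. Put
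\[
\Gamma_\varepsilon=\int m'(\ud x)f(x/\varepsilon)\,\e_x\big(\varphi(\zeta/\varepsilon)\big)=\varepsilon^d\,\Gamma_1 .
\]
By invariance, $\Gamma_\varepsilon=\int m'(\ud x)\,\e_x(f(X_r/\varepsilon)\varphi((\zeta-r)/\varepsilon))$ for every $r\geq0$. Integrating over $r\in[0,1]$ gives
\[
\varepsilon^{d-1}\Gamma_1=\int m'(\ud x)\,\e_x\left(\int_0^\infty f(Y^\varepsilon_t)\varphi(t)\ind_{\{0\leq\zeta-\varepsilon t\leq1\}}\ud t\right).
\]
By Theorem \ref{main} ii) and dominated convergence, the right-hand side tends to $k\int\e(f(Y_t))\varphi(t)\ud t$ as $\varepsilon\to0$. Hence $d=1$. By (\ref{entrance}), the measures $m'(\ud x)\p_x(\zeta\in\ud t)$ and $k\,m(\ud x)\p_x(\zeta\in\ud t)$ coincide, and so $m'=km$.\QED

When there are no births, $m$ is a multiple of Lebesgue measure on $(0,\infty)$, and (\ref{entrance}) reads $\e(f(Y_t))=\e(I^{-1}f(t/I))/\e(I^{-1})$. This is the entrance law of \cite{BY}, which is the one used in \cite{KP} for the reversed stable continuous-state branching process.

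\section{Fragmentations and growth-fragmentations.}

We begin with a criterion for (\ref{cond}) which can be read off from $\Lambda$.

\begin{lemma}\label{logmoment}
If $\int_{\{s_0<1/2\}}\log(1/s_0)\,\Lambda(\ud\mathbf{s})<\infty$, then $\e(1/\zeta)<\infty$.
\end{lemma}

\Proof The assumption and (H) imply that $\xi$ is not killed and has a finite negative mean. Since $\zeta\geq I$, it is enough to recall that $\e(1/I)=-\e(\xi_1)$ (see \cite{BY}). Indeed, the process $I_r=\int_r^\infty e^{\xi_v-\xi_r}\ud v$ is stationary and ergodic, and
\[
\int_0^R\frac{\ud r}{I_r}=-\xi_R+\log I_0-\log I_R .
\]
It remains to divide by $R$ and let $R\to\infty$.\QED

In a binary growth-fragmentation without killing, the larger cell keeps at least half of the mass at each division. The integral in Lemma \ref{logmoment} is then automatically finite, and we get the following result.

\begin{corollary}
Theorems \ref{main} and \ref{dual} apply to every non-lattice binary growth-fragmentation of negative index, without killing, which satisfies {\rm (H)}.
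\end{corollary}

This includes the growth-fragmentation of \cite{BCK}, which is the scaling limit of the lengths of the cycles at given heights in large Boltzmann triangulations. It also gives the boundary sizes of the components above given heights in the Brownian disk \cite{LR}. In that case $Y$ describes these boundary sizes near the point farthest from the boundary.

We now return to the notation of Section \ref{examples}. A fragmentation is lattice precisely when $c_0=0$ and, for some $h>0$, all non-zero $s_i$ lie in $e^{h\mathbb{Z}}$, $\nu$-almost everywhere.

\begin{theorem}\label{frag}
Let $F$ be a self-similar fragmentation with index $-a<0$, erosion coefficient $c_0\geq0$ and dislocation measure $\nu\neq0$, started from a unit mass.
\begin{itemize}
\item[i)] Suppose that $F$ is not lattice and that
\begin{equation}\label{lognu}
\int\log(1/s_0)\,\nu(\ud\mathbf{s})<\infty .
\end{equation}
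Then, as $\varepsilon\to0$, the process $(\varepsilon^{-1/a}F_{(\zeta-\varepsilon t)-},t\geq0)$ converges in law, for the Skorokhod topology on $\ell^q$-valued paths and any $q>1$. The limit is a self-similar Markov process issued from $0$ which does not vanish at positive times.
\item[ii)] Suppose that $c_0=0$ and $\int(1\wedge\sum_{i\geq1}s_i^a)\,\nu(\ud\mathbf{s})<\infty$, which is the case if $\nu$ is finite or $a\geq1$. If (\ref{lognu}) fails, then for every $K>1$,
\[
\lim_{N\to\infty}\frac1N\int_0^N\p\Big(K^{-1}\leq e^{\rho}\,|F_{\zeta-e^{-\rho}}|^a\leq K\Big)\ud\rho=0 .
\]
In particular, the largest fragment at time $\zeta-\varepsilon$, multiplied by $\varepsilon^{-1/a}$, has no limit in law on $(0,\infty)$.
\end{itemize}
\end{theorem}

\Proof i) By Lemma \ref{logmoment}, Theorems \ref{main} and \ref{dual} apply to the $a$-th powers of the masses. Lemma \ref{basic} i) with $\gamma=q/a$ shows that the masses are c\`adl\`ag in $\ell^q$. The coupling of Theorem \ref{main} i) then gives the convergence in that space.

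ii) We work with the $a$-th powers of the masses, so that $\int(1\wedge\sum_{i\geq1}s_i)\Lambda(\ud\mathbf{s})<\infty$. Sizes decrease along lines of descent. Also $\e(\zeta)<\infty$, since (H) holds for all large $\gamma$. Take $y=K$, which is allowed in Proposition \ref{regen} because $c=0$. The step $\Delta$ takes its values in $[0,\infty]$, and we claim that its mean is infinite.

Let $\eta\in(0,1/2)$ and $r\in[3y,3y+1]$, and put $t(r)=\int_0^re^{\xi_v}\ud v$. Let $A_r$ be the event that all of the following hold for the initial particle:
\begin{itemize}
\item[a)] before intrinsic age $r$ it has no mark, and no atom with $s_0\leq1-\eta$;
\item[b)] $\xi_{r-}\geq-1$;
\item[c)] the progenies of all the particles to which it gives birth before intrinsic age $r$ are extinct by time $t(r)$.
\end{itemize}
For fixed $\eta$, the probability of a) is bounded below uniformly in $r$. Given a), the atoms before $r$ have intensity $\ud r'\Lambda_\eta(\ud\mathbf{s})$, where $\Lambda_\eta$ is the restriction of $\Lambda$ to $\{s_0>1-\eta\}$. So b) fails with conditional probability at most $(3y+1)\int\log(1/s_0)\Lambda_\eta(\ud\mathbf{s})$.

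When b) holds, $t(r)-t(r')\geq(r-r')/3$ for $r'\leq r$, and the particles born at an atom $(r',\mathbf{s})$ have sizes at most $s_i$. Hence the conditional probability that b) holds and c) fails is at most
\[
\int\Lambda_\eta(\ud\mathbf{s})\int_0^r\Big(1\wedge\sum_{i\geq1}\p(3s_i\zeta>r-r')\Big)\ud r'
\leq\int\Big((3y+1)\wedge3\e(\zeta)\sum_{i\geq1}s_i\Big)\Lambda_\eta(\ud\mathbf{s}).
\]
Both bounds tend to $0$ with $\eta$, since $\Lambda(s_0=1)=0$. We fix $\eta$ so small that $\inf_r\p(A_r)>0$.

Let $\delta<1/2$. Suppose that the initial particle has an atom $(r,\mathbf{s})$ with $s_0<\delta$ and $r\in[3y,3y+1]$, and that $A_r$ holds. By a), there is at most one such $r$. Then $L\geq t(r)>y$. Any founder other than the root must outlive the root, so by c) it does not descend from a particle born before $t(r)$. All the remaining individuals other than the root have sizes less than $\delta$. Therefore $\Delta>\log(1/\delta)$. The compensation formula yields
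\[
\q\big(\Delta>\log(1/\delta)\big)\geq\Lambda(s_0<\delta)\int_{3y}^{3y+1}\p(A_r)\,\ud r .
\]
Integrating against $\ud\delta/\delta$ and using the failure of (\ref{lognu}) proves the claim.

By the elementary renewal theorem and (\ref{latefounder}), the expected number of late individuals with $x_u\geq e^{-N}/K$ is $o(N)$. Now let $\rho\in[0,N]$ be such that $K^{-1}\leq e^\rho|X_t|\leq K$ at time $t=\zeta-e^{-\rho}$. A mark added at time $t$ on a largest particle creates a late individual $u$ with $x_u\geq e^{-N}/K$, and $|\ud\rho|\leq K\,\ud t/x_u$. By the Mecke formula, the expected Lebesgue measure of the set of such $\rho$ is $o(N)$.\QED

\section{Remarks on the assumptions.}

The non-lattice assumption cannot be dropped. In the lattice case the terms of $Y^\varepsilon_t$ under $\p$ lie in $\varepsilon^{-1}e^{h\mathbb{Z}}\cup\{0\}$, which rules out a non-zero limit.

Nor can (H) be replaced by $\kappa(\gamma)<0$ when $c>0$. Take $\xi_r=-r$, and let each particle give birth, at rate one in intrinsic time, to a particle of its own size. Then $\kappa(\gamma)=1-\gamma$. All particles have size $1-t$ at time $t$, and their number tends to infinity as $t\uparrow\zeta=1$. So $Y^\varepsilon$ does not converge in $\ell^q$.

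Two cases are not settled here. The first is the critical case $\min\kappa=0$, where the proof of Lemma \ref{basic} breaks down. The second concerns fragmentations which satisfy neither (\ref{lognu}) nor the hypotheses of Theorem \ref{frag} ii). There, small fragments shed just before a violent dislocation may outlive it. Condition (\ref{cond}) remains sufficient, but we do not have a necessary and sufficient condition in terms of $\nu$.

\end{document}
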